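\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\Pexc}{\mathbb{P}_N^{\mathsf{exc}}}
\newcommand{\Pmea}{\mathbb{P}_N^{\mathsf{mea}}}
\newcommand{\Prev}{\mathbb{P}_N^{\mathsf{revmea}}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\intv}[1]{\llbracket #1\rrbracket}

\title[A short proof of the approximation theorems for the open ASEP]{A short proof of the approximation theorems for the stationary measure of the open ASEP in the fan region}
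\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmid and Yang proved that, away from the boundaries, the stationary measure of the open ASEP in the fan region is close in total variation to a measure built from a lazy random walk excursion or meander, or to a Bernoulli product measure, depending on the phase. We give a short and self-contained proof of these approximation theorems, with the same rates and for the same parameters. It rests on a monotonicity property of the killed lazy walk, which is visible in the ballot formula, and on Duhamel's formula. No orthogonal polynomials, contour integrals or Gaussian estimates are needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preface}

The open asymmetric simple exclusion process (ASEP) describes driven particles on a segment between two reservoirs. The study of its stationary measure goes back to Liggett \cite{Lig} and to Derrida, Evans, Hakim and Pasquier \cite{DEHP}. In the maximal current phase, the stationary height fluctuations converge to the sum of a Brownian motion and a Brownian excursion, and meanders appear on the boundary of this phase \cite{DEL,BW}. Schmid and Yang \cite{SY} recently showed that this description already holds on the lattice, in total variation distance and with explicit rates.

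Their proof combines Gaussian estimates for path counts with a Fourier decomposition based on Askey--Wilson polynomials. The purpose of this note is to replace both by one elementary inequality for the lazy random walk. Apart from the reflection principle and Stirling's formula, everything that we use is proved below, including the required form of the matrix product ansatz.

\subsection{The open ASEP}

Fix $q\in[0,1)$, $\alpha,\beta>0$ and $\gamma,\delta\ge0$, and write $\intv{i,j}=[i,j]\cap\mathbb Z$. The open ASEP is the following Markov chain on configurations $\tau\in\{0,1\}^N$. A particle jumps to a vacant right neighbor at rate $1$ and to a vacant left neighbor at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. Site $N$ is emptied at rate $\beta$ and filled at rate $\delta$. The chain is irreducible, and $\mu_N$ denotes its stationary measure.

Define $\pa,\pb\ge0$ and $\pc,\pd\in(-1,0]$ by
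\begin{equation}\label{eq:param}
\pa+\pc=\frac{1-q-\alpha+\gamma}{\alpha},\qquad \pa\pc=-\frac\gamma\alpha,\qquad
\pb+\pd=\frac{1-q-\beta+\delta}{\beta},\qquad \pb\pd=-\frac\delta\beta .
\end{equation}
The \emph{fan region} is $\pa\pb<1$. It contains the \emph{maximal current phase} $\pa,\pb<1$. Its parts $\pb>1$ and $\pa>1$ belong to the \emph{high} and the \emph{low density phase}, respectively.

\begin{definition}\label{def:ref}
Let $(S_i)_{i\in\intv{0,N}}$ start at $0$ and have independent steps $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Put $\tau_i=1$ if step $i$ is $1$, put $\tau_i=0$ if it is $-1$, and choose $\tau_i$ by an independent fair coin if it is $0$. Let $\Pmea$ be the law of $\tau$ given $\min_iS_i\ge0$, and let $\Pexc$ be its law given $\min_iS_i\ge0$ and $S_N=0$. Let $\Prev$ be the image of $\Pmea$ under the map $\tau\mapsto(1-\tau_{N+1-i})_{i\in\intv{1,N}}$.
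\end{definition}

We write $\Ber(\rho)$ for the Bernoulli product measure with density $\rho$. For a probability measure $\nu$ on $\{0,1\}^N$ and an interval $I\subseteq\intv{1,N}$, set $\tau_I=(\tau_i)_{i\in I}$ and
\[
\Delta_I(\nu)=\frac12\sum_{\omega\in\{0,1\}^I}\bigl|\mu_N(\tau_I=\omega)-\nu(\tau_I=\omega)\bigr| .
\]

\subsection{Statement of the main results}

The next three statements are Theorems 1.3, 1.5 and 1.6 of \cite{SY}. In each of them, $N,m,k$ are arbitrary positive integers with $m\le N-k+1$. Throughout the paper, $C$ denotes a finite constant that depends only on $q,\pa,\pb,\pc,\pd$ and may change from line to line. We begin with the totally asymmetric case (TASEP).

\begin{theorem}\label{thm:TASEP}
Let $q=0$.
\begin{enumerate}
\item If $\pa,\pb<1$, then $\Delta_{\intv{m,N-k+1}}(\Pexc)\le C/\min(m,k)$. If in addition $\pb=\pd=0$, then $\Delta_{\intv{m,N}}(\Pexc)\le C/m$. If instead $\pa=\pc=0$, then $\Delta_{\intv{1,N-k+1}}(\Pexc)\le C/k$.
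\item If $\pa<1=\pb$, then $\Delta_{\intv{m,N}}(\Pmea)\le C/m$.
\item If $\pb<1=\pa$, then $\Delta_{\intv{1,N-k+1}}(\Prev)\le C/k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ASEP}
Let $q\in[0,1)$.
\begin{enumerate}
\item If $\pa,\pb<1$, then $\Delta_{\intv{m,N-k+1}}(\Pexc)\le C/\min(m,k)^{1/2}$.
\item If $\pa<1=\pb$, then $\Delta_{\intv{m,N}}(\Pmea)\le C/m^{1/2}$.
\item If $\pb<1=\pa$, then $\Delta_{\intv{1,N-k+1}}(\Prev)\le C/k^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:HLD}
Let $q\in[0,1)$ and $\pa\pb<1$.
\begin{enumerate}
\item If $\pb>1$, then $\Delta_{\intv{m,N}}\bigl(\Ber(\frac{\pb}{1+\pb})\bigr)\le Ce^{-cm}$, where $c>0$ depends only on $q$ and $\pb$.
\item If $\pa>1$, then $\Delta_{\intv{1,N-k+1}}\bigl(\Ber(\frac{1}{1+\pa})\bigr)\le Ce^{-ck}$, where $c>0$ depends only on $q$ and $\pa$.
\end{enumerate}
\end{theorem}

The map $\tau\mapsto(1-\tau_{N+1-i})_i$ turns the open ASEP into the open ASEP with $(\alpha,\gamma)$ and $(\beta,\delta)$ exchanged, and hence with $(\pa,\pc)$ and $(\pb,\pd)$ exchanged. So the last item of each theorem follows from the item before it, and we may assume $\pa<1$ from now on.

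The paper \cite{SY} also contains a lower bound for $q=0$ and a moderate deviation estimate. These are separate results, which we neither use nor reprove.

\subsection{Related work}

Earlier total variation approximations were obtained by Nestoridi and Schmid \cite{NS} in the bulk and by Yang \cite{Yang} near a boundary. The shock region $\pa\pb>1$ is treated in \cite{SY1,SY2}.

Our starting point is that of \cite{SY}. We use the matrix product ansatz of \cite{DEHP} and two known solutions of it. One is due to Enaud and Derrida \cite{ED}, and we take it in the form given by Hegde and Yang \cite{HY}. The other is the solution for $q=0$ used in \cite{SY}; compare the $q$-Hermite representation in \cite{USW}. The view of the resulting path weights as a perturbation near height zero is found in \cite{NS,HY,SY}. From \cite{SY} we also take the cut of the segment into three pieces and the first-moment bound on the weights in the middle piece. Our norm is the total variation norm for the walk conditioned to stay nonnegative, and it appears in \cite[Section 6]{SY} in the proof of their lower bound. Section~\ref{sec:HLD} is a condensed matrix version of the exponential tilting in \cite[Section 5]{SY}.

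The proof differs from \cite{SY} in its treatment of the two outer pieces, where the main difficulty lies. The tools for this are classical. A bound $\|P^{n+1}-P^n\|\le C/n$ is known as the Ritt property, or discrete analyticity; see for example \cite{Dun}. We deduce it from a one-sided pointwise bound on the time derivative of the kernel, a device familiar from the Li--Yau inequality \cite{LY}.

\subsection{Overview of the proof ideas}

Let $P$ be the transition matrix of the lazy walk killed at $-1$, and let $p_n=P^n(0,0)\asymp n^{-3/2}$. The ballot formula shows that $P^n(x,y)/p_n$ \emph{increases} in $n$. Since $p_{n+1}/p_n=1-O(1/n)$, this gives $\|P^{n+1}-P^n\|=O(1/n)$ in the $\ell^1$ norm with weight $x+1$. It follows that the walk forgets its starting point and its starting time: starting at height $x$ at time $j$, rather than at height $0$ at time $0$, changes the normalized law at time $n$ by $O((x+1)^2(j+1)/n)$. The case $j=0$ yields Theorem~\ref{thm:TASEP}.

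For general $q$, the transfer matrix is $P-K$, where $K$ has exponentially decaying entries. Duhamel's formula writes the weighted walk as a signed combination of unweighted walks. The one started at time $j$ has mass $O(j^{-3/2})$ and starts near height zero. The total error at time $n$ is therefore of order $\sum_{j\le n}j^{-3/2}\cdot j/n\asymp n^{-1/2}$, which is the rate in Theorem~\ref{thm:ASEP}. We never have to compute the asymptotics of the partition function.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains the matrix representations and the estimate for the killed walk. Theorems~\ref{thm:TASEP}, \ref{thm:ASEP} and \ref{thm:HLD} are proved in Sections~\ref{sec:TASEP}, \ref{sec:ASEP} and \ref{sec:HLD}, respectively.

\section{Preliminaries on the stationary measures of the open ASEP}\label{sec:prelim}

\subsection{The reference measures in matrix form}

Vectors and matrices are indexed by $\mathbb Z_{\ge0}$. A vector is read as a row when it stands to the left of a matrix and as a column when it stands to the right. Inequalities and absolute values are taken entrywise, and $0^0=1$. We write $e_x$ for the unit vectors and $\one$ for the all-ones vector, and we set
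\[
h(x)=x+1,\qquad \langle f,g\rangle=\sum_xf(x)g(x),\qquad \|f\|=\sum_xh(x)|f(x)| .
\]
Let $U(x,y)=\one_{\{y=x+1\}}$ be the shift, and put
\[
A_1=\tfrac14(\Id+U),\qquad A_0=\tfrac14(\Id+U^{\mathsf T}),\qquad P=A_0+A_1 .
\]
The matrix $P$ is symmetric and satisfies $Ph=h$, so that $\|fP\|\le\|f\|$. For a word $\omega\in\{0,1\}^\ell$ we write $A_\omega=A_{\omega_1}\cdots A_{\omega_\ell}$, and likewise for other pairs of matrices. Thus $\sum_\omega A_\omega=P^\ell$. Set
\[
g_n=e_0P^n,\qquad p_n=g_n(0),\qquad s_n=\langle g_n,\one\rangle ,
\]
and note that $\|g_n\|=1$. The entry $A_i(x,y)$ is the probability that the walk of Definition~\ref{def:ref} steps from $x$ to $y$ and produces the letter $i$. Hence
\begin{equation}\label{eq:ref}
p_N\,\Pexc(\tau)=e_0A_\tau e_0,\qquad s_N\,\Pmea(\tau)=e_0A_\tau\one .
\end{equation}

The following remark lets us work with unnormalized measures. If $\mu,\nu$ are probability measures on a finite set, $Z\in\mathbb R$ and $Z'>0$, then
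\begin{equation}\label{eq:TV}
\frac12\sum_\omega|\mu(\omega)-\nu(\omega)|\le\frac1{Z'}\sum_\omega|Z\mu(\omega)-Z'\nu(\omega)| .
\end{equation}
Indeed, let $\Sigma$ be the sum on the right. Then $|Z-Z'|\le\Sigma$, so $Z'\sum|\mu-\nu|\le|Z'-Z|+\Sigma\le2\Sigma$.

\subsection{Representation of the stationary measures}

The results of this subsection are known, and we include their verification for completeness. The first is the matrix product ansatz of \cite{DEHP}.

\begin{lemma}\label{lem:MPA}
Let $X,Y$ be tridiagonal matrices with bounded entries, and let $u,v$ be vectors such that $\sum_{|x-y|\le r}|u(x)v(y)|<\infty$ for every $r$. Suppose that
\begin{equation}\label{eq:alg}
XY-qYX=(1-q)\Id,\qquad u(Y+\pa\pc X)=(\pa+\pc)u,\qquad (X+\pb\pd Y)v=(\pb+\pd)v .
\end{equation}
Put $B_1=\frac14(\Id+X)$, $B_0=\frac14(\Id+Y)$ and $T=B_0+B_1$. For each $N$ there is $Z\in\mathbb R$ such that, for every interval $I=\intv{n+1,N-n'}\subseteq\intv{1,N}$ and every $\omega\in\{0,1\}^I$,
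\begin{equation}\label{eq:MPA}
Z\,\mu_N(\tau_I=\omega)=uT^nB_\omega T^{n'}v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=(1-q)/4$. By \eqref{eq:param}, the relations \eqref{eq:alg} say that
\[
B_1B_0-qB_0B_1=\zeta(B_0+B_1),\qquad u(\alpha B_0-\gamma B_1)=\zeta u,\qquad(\beta B_1-\delta B_0)v=\zeta v .
\]
Give $\tau$ the weight $uB_\tau v$. Let $J_i=\zeta(2\tau_i-1)\,uB_{\tau^i}v$, where $\tau^i$ is $\tau$ with its $i$th letter deleted. By the three relations, the net flow of weight into $\tau$ is $J_{i+1}-J_i$ across the bond $\{i,i+1\}$, $J_1$ at the left boundary, and $-J_N$ at the right boundary. These terms sum to zero. By irreducibility, the weights are a multiple of $\mu_N$. Summing over the letters outside $I$ gives \eqref{eq:MPA}.
\end{proof}

\begin{lemma}\label{lem:reps}
Each of the following choices satisfies the hypotheses of Lemma~\ref{lem:MPA}.
\begin{enumerate}
\item[(A)] For $q=0$, $\pa<1$ and $\pb\le1$: take $X=U$, $Y=U^{\mathsf T}$, $u(x)=\sum_{j=0}^x\pa^j\pc^{x-j}$ and $v(x)=\sum_{j=0}^x\pb^j\pd^{x-j}$.
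\item[(B)] For $q\in[0,1)$ and $\pa\pb<1$: take $u(x)=\pa^x$ and $v(x)=\pb^x\theta_x$ with $\theta_x=\prod_{j=0}^{x-1}\frac{1-\pc\pd q^j}{1-q^{j+1}}$, and let
\[
X(x,x)=\pd q^x,\quad X(x,x+1)=1-q^{x+1},\quad Y(x,x)=\pc q^x,\quad Y(x+1,x)=1-\pc\pd q^x ,
\]
all other entries being zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In (A), $u$ decays exponentially, $v$ is bounded, and $UU^{\mathsf T}=\Id$. The second relation in \eqref{eq:alg} is the recursion $u(x+1)+\pa\pc\,u(x-1)=(\pa+\pc)u(x)$ with $u(-1)=0$. The third is the same recursion for $v$.

In (B), summability holds because $\theta_x$ is bounded and $\pa\pb<1$. The matrices $XY$ and $qYX$ agree off the diagonal. Their diagonal entries are
\[
\pc\pd q^{2x}+(1-q^{x+1})(1-\pc\pd q^x)\qquad\text{and}\qquad \pc\pd q^{2x+1}+(q-\pc\pd q^x)(1-q^x),
\]
which differ by $1-q$. The other two relations follow by adding the identities in each row of
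\begin{align*}
(uY)(x)&=u(x)\bigl[\pc q^x+\pa(1-\pc\pd q^x)\bigr], & \pa\pc\,(uX)(x)&=u(x)\bigl[\pa\pc\pd q^x+\pc(1-q^x)\bigr],\\
(Xv)(x)&=v(x)\bigl[\pd q^x+\pb(1-\pc\pd q^x)\bigr], & \pb\pd\,(Yv)(x)&=v(x)\bigl[\pb\pc\pd q^x+\pd(1-q^x)\bigr].\qedhere
\end{align*}
\end{proof}

In (A) we have $B_i=A_i$ and $T=P$. In (B), each entry $B_i(x,y)$ equals $(1-\sigma q^{\min(x,y)})A_i(x,y)$ for some $\sigma\in\{q,-\pc,-\pd,\pc\pd\}\subset[0,1)$. Hence $0\le B_i\le A_i$, and $K=P-T$ satisfies
\begin{equation}\label{eq:K}
0\le K(x,y)\le q^{\min(x,y)}P(x,y),\qquad\text{and}\qquad T(x,y)>0\ \text{ if }|x-y|\le1 .
\end{equation}
Moreover, $\theta_x$ has a limit $\theta\in(0,\infty)$, and $|\theta_x-\theta|\le Cq^x$. We use no other property of these matrices.

\subsection{An estimate for the killed walk}

\begin{lemma}\label{lem:kernel}
We have $p_n\asymp(n+1)^{-3/2}$ and $s_n\asymp(n+1)^{-1/2}$. For all $n,x,y\ge0$ and all vectors $f$,
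\begin{gather}
P^n(x,y)\le p_nh(x)h(y),\qquad P^n\one\le2s_nh,\label{eq:upper}\\
\|f(P^{n+1}-P^n)\|\le\frac{3}{n+3}\,\|f\| .\label{eq:Ritt}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi_n(j)=4^{-n}\binom{2n}{n+j}$ be the law of $S_n$. The reflection principle gives
\[
P^n(x,y)=\varphi_n(|y-x|)-\varphi_n(x+y+2).
\]
Summing over $y$, we get $(P^n\one)(x)=\sum_{j=-x}^{x+1}\varphi_n(j)$. Hence $s_n=\varphi_n(0)+\varphi_n(1)$ and $P^n\one\le2s_nh$. Taking $x=0$, we get the ballot formula
\[
g_n(z)=\varphi_n(z)-\varphi_n(z+2)=\frac{2\,(2n+1)!\,(z+1)}{4^n\,(n-z)!\,(n+z+2)!}\qquad\text{for }0\le z\le n .
\]
The orders of $p_n=g_n(0)$ and $s_n$ now follow from Stirling's formula.

By telescoping, $P^n(x,y)$ is the sum of $g_n(z)$ over $z\in\{|x-y|,|x-y|+2,\dots,x+y\}$. With $z$ running over this set,
\begin{equation}\label{eq:key}
\frac{P^n(x,y)}{p_n}=\sum_z(z+1)\prod_{i=1}^z\Bigl(1-\frac{2i+1}{n+2+i}\Bigr)_+ .
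\end{equation}
The right side is at most $\sum_z(z+1)=(x+1)(y+1)$, which completes the proof of \eqref{eq:upper}.

The right side of \eqref{eq:key} is also nondecreasing in $n$. Since $p_{n+1}/p_n=1-\epsilon$ with $\epsilon=3/(2n+6)$, the matrix $M=P^{n+1}-(1-\epsilon)P^n$ is nonnegative. It satisfies $Mh=\epsilon h$, so $\|fM\|\le\epsilon\|f\|$. As $P^{n+1}-P^n=M-\epsilon P^n$, we obtain \eqref{eq:Ritt}.
\end{proof}

\section{Open TASEP in the maximal current phase: Proof of Theorem~\ref{thm:TASEP}}\label{sec:TASEP}

\subsection{Forgetting the starting point and the starting time}

We measure how far a vector is from a multiple of $g_n$ by the seminorm
\[
\varepsilon_n(f)=\bigl\|f-\langle f,h\rangle g_n\bigr\| .
\]

\begin{lemma}\label{lem:forget}
For $0\le j\le n$ and every vector $f$ with $\|f\|<\infty$,
\[
\varepsilon_n(fP^{n-j})\le6\,\frac{j+1}{n+1}\sum_xh(x)^3|f(x)| .
\]
\end{lemma}

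\begin{proof}
It suffices to take $f=e_x$. Put $t=n-j$. Since $Ph=h$, we must bound $\|e_xP^t-h(x)g_n\|$. If $j>n/2$, the trivial bound $2h(x)$ suffices, so let $j\le n/2$. With $e_{-1}=0$ we have $4e_y(P-\Id)=e_{y+1}-2e_y+e_{y-1}$. Summing twice gives
\[
e_x-h(x)e_0=\phi\,(P-\Id),\qquad\text{where}\quad\phi=4\sum_{y<x}(x-y)e_y,\quad\|\phi\|=\tfrac23x(x+1)(x+2)\le h(x)^3 .
\]
Therefore
\[
e_xP^t-h(x)g_n=\phi\,(P^{t+1}-P^t)-h(x)\sum_{i=t}^{n-1}e_0(P^{i+1}-P^i).
\]
By \eqref{eq:Ritt}, the norm of the right side is at most $3(j+1)h(x)^3/(t+3)$, and $t+3\ge(n+1)/2$.
\end{proof}

\subsection{Joining the two ends}

In the rest of this section and in Section~\ref{sec:ASEP}, we set
\begin{equation}\label{eq:window}
n=\Bigl\lfloor\frac{m-1}2\Bigr\rfloor,\qquad n'=\Bigl\lfloor\frac{k-1}2\Bigr\rfloor,\qquad I=\intv{n+1,N-n'},\qquad\ell=|I| .
\end{equation}
Then $n+1\ge m/2$, $n'+1\ge k/2$ and $\ell\ge N/2$. As $I$ contains $\intv{m,N-k+1}$, it suffices to bound $\Delta_I$. Sums over $\omega$ run over $\{0,1\}^I$.

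\begin{lemma}\label{lem:join}
Let $f,f'$ have finite norm, and put $\kappa=\langle f,h\rangle$ and $\kappa'=\langle f',h\rangle$. Then
\begin{equation}\label{eq:joinexc}
\sum_\omega\bigl|fA_\omega f'-\kappa\kappa'p_N\Pexc(\tau_I=\omega)\bigr|\le Cp_N\bigl(\varepsilon_n(f)\|f'\|+\|f\|\varepsilon_{n'}(f')\bigr).
\end{equation}
If $k=1$, then for every $\theta>0$ and every bounded vector $v$,
\begin{equation}\label{eq:joinmea}
\sum_\omega\bigl|fA_\omega v-\kappa\theta s_N\Pmea(\tau_I=\omega)\bigr|\le Cs_N\bigl(\theta\,\varepsilon_n(f)+N^{-1}\|f\|\,\|v-\theta\one\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ref}, the subtracted terms are $\kappa\kappa'g_nA_\omega g_{n'}$ and $\kappa\theta g_nA_\omega\one$. So the two differences equal
\[
(f-\kappa g_n)A_\omega f'+\kappa g_nA_\omega(f'-\kappa'g_{n'})\qquad\text{and}\qquad\theta(f-\kappa g_n)A_\omega\one+fA_\omega(v-\theta\one).
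\]
For any vectors $w,w'$, the bounds \eqref{eq:upper} give
\[
\sum_\omega|wA_\omega w'|\le|w|P^\ell|w'|\le p_\ell\|w\|\|w'\|,\qquad\sum_\omega|wA_\omega\one|\le2s_\ell\|w\| .
\]
It remains to note that $\|\kappa g_n\|\le\|f\|$, $s_\ell\le Cs_N$ and $p_\ell\le Cp_N\le Cs_N/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TASEP}}

We use representation (A). Let $f=uP^n$ and $f'=P^{n'}v$, so that $Z\mu_N(\tau_I=\omega)=fA_\omega f'$ by \eqref{eq:MPA}. The vector $u$ decays exponentially and has generating function $((1-\pa z)(1-\pc z))^{-1}$. Therefore
\[
\kappa=\langle u,h\rangle=\frac{1-\pa\pc}{(1-\pa)^2(1-\pc)^2}>0,\qquad\|f\|\le\|u\|\le C,\qquad\varepsilon_n(f)\le\frac Cm ,
\]
where the last bound is Lemma~\ref{lem:forget} with $j=0$.

If $\pb<1$, the same statements hold for $f'$, with $\pb,\pd,k$ in place of $\pa,\pc,m$. Now \eqref{eq:joinexc} and \eqref{eq:TV}, with $Z'=\kappa\kappa'p_N$, give
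\[
\Delta_I(\Pexc)\le C\bigl(\varepsilon_n(f)+\varepsilon_{n'}(f')\bigr)\le C/m+C/k .
\]
If $\pb=\pd=0$, then $v=e_0$ and $\varepsilon_{n'}(f')=0$. The term $C/k$ is then absent, and we take $k=1$. The case $\pa=\pc=0$ is symmetric. This proves (1).

If $\pb=1$, take $k=1$. Here $v(x)=(1-\pd^{x+1})/(1-\pd)$, so $\|v-\theta\one\|\le C$ for $\theta=1/(1-\pd)$. By \eqref{eq:joinmea} and \eqref{eq:TV}, with $Z'=\kappa\theta s_N$, we get $\Delta_I(\Pmea)\le C/m+C/N\le C/m$. This proves (2).\qed

\section{Open ASEP in the maximal current phase: Proof of Theorem~\ref{thm:ASEP}}\label{sec:ASEP}

We now use representation (B), with $\pa<1$ and $\pb\le1$. All vectors and matrices in this representation are nonnegative once written in terms of $u,v,B_0,B_1$, and $T\le P$. Telescoping gives Duhamel's formula
\begin{equation}\label{eq:Duhamel}
P^t-T^t=\sum_{j=0}^{t-1}T^jKP^{t-1-j},\qquad t\ge0 .
\end{equation}
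By \eqref{eq:K}, we have
\begin{equation}\label{eq:Ksum}
\sum_{x,y}h(x)K(x,y)h(y)^3\le C .
\end{equation}

\subsection{The weighted walk near a boundary}

\begin{proposition}\label{prop:end}
For all $t\ge0$,
\[
\varepsilon_t(uT^t)\le C(t+1)^{-1/2}\qquad\text{and}\qquad 1/C\le\|uT^t\|\le C .
\]
If $\pb<1$, the same bounds hold for $T^tv$.
\end{proposition}

\begin{proof}
We use only \eqref{eq:K} and the facts that $u$ is nonnegative, decays exponentially and has $u(0)=1$. Since \eqref{eq:K} is invariant under transposition, the argument also covers $T^tv$ when $\pb<1$.

\medskip\noindent\textbf{Step 1.} We bound $\varepsilon_t(uT^t)$. Put $r_j=uT^jK\ge0$. By \eqref{eq:upper} we have $uT^j\le uP^j\le Cp_jh$, so \eqref{eq:Ksum} gives $\sum_yh(y)^3r_j(y)\le Cp_j$. By \eqref{eq:Duhamel},
\[
uT^t=uP^t-\sum_{j=0}^{t-1}r_jP^{t-(j+1)} .
\]
Applying Lemma~\ref{lem:forget} to each term, we obtain
\[
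\varepsilon_t(uT^t)\le\frac C{t+1}\Bigl(1+\sum_{j=0}^{t-1}(j+2)p_j\Bigr)\le\frac{C}{(t+1)^{1/2}} .
\]

\medskip\noindent\textbf{Step 2.} We bound $\|uT^t\|=uT^th$. Since $Th\le h$, this quantity is nonincreasing in $t$, and so at most $\|u\|$. For the lower bound, \eqref{eq:Duhamel} gives
\[
T^th\ge h-\sum_{j\ge0}P^jKh .
\]
By \eqref{eq:upper} and \eqref{eq:Ksum}, the ratio $(P^jKh)(x)/h(x)$ is at most $Cp_j$, which is summable in $j$. For fixed $j$, this ratio tends to $0$ as $x\to\infty$, because $Kh$ is bounded and $P$ is substochastic. By dominated convergence, there is an $x$ such that $(T^th)(x)\ge h(x)/2\ge1/2$ for all $t$. Hence
\[
uT^th\ge uT^{x+t}h\ge\tfrac12T^x(0,x)>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ASEP}}

Recall \eqref{eq:window}, and take $k=1$ if $\pb=1$. Let $f=uT^n$ and $f'=T^{n'}v$, so that $Z\mu_N(\tau_I=\omega)=fB_\omega f'$. Since $0\le B_\omega\le A_\omega$, the cost of removing the weights inside $I$ is
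\[
R:=\sum_\omega\bigl|fA_\omega f'-fB_\omega f'\bigr|=f(P^\ell-T^\ell)f'\le\sum_{i=n}^{N-n'-1}uP^iKP^{N-1-i}v ,
\]
by \eqref{eq:Duhamel} and $T\le P$. By \eqref{eq:upper}, we have $uP^i\le Cp_ih$. Likewise $P^jv\le Cp_jh$ if $\pb<1$, and $P^jv\le Cs_jh$ if $\pb=1$. We insert these bounds, use \eqref{eq:Ksum}, and split the sum at $i=N/2$.

If $\pb<1$, this gives
\[
R\le C\sum_{i=n}^{N-n'-1}p_ip_{N-1-i}\le Cp_N\Bigl(\sum_{i\ge n}p_i+\sum_{j\ge n'}p_j\Bigr)\le Cp_N\bigl(m^{-1/2}+k^{-1/2}\bigr).
\]
By Proposition~\ref{prop:end}, the right side of \eqref{eq:joinexc} obeys the same bound, and $\kappa\kappa'=\|f\|\|f'\|\ge1/C$. The triangle inequality and \eqref{eq:TV}, with $Z'=\kappa\kappa'p_N$, prove (1).

If $\pb=1$, we get instead
\[
R\le C\sum_{i=n}^{N-1}p_is_{N-1-i}\le Cs_N\sum_{i\ge n}p_i+Cp_N\sum_{j<N}s_j\le Cs_N\,m^{-1/2}.
\]
Here $f'=v$ and $|v(x)-\theta|\le Cq^x$, so $\|v-\theta\one\|\le C$. By Proposition~\ref{prop:end}, the right side of \eqref{eq:joinmea} is also at most $Cs_Nm^{-1/2}$, and $\kappa\ge1/C$. The triangle inequality and \eqref{eq:TV}, with $Z'=\kappa\theta s_N$, prove (2).\qed

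\section{Open ASEP in the high and low density phases: Proof of Theorem~\ref{thm:HLD}}\label{sec:HLD}

Let $\pb>1$ and $\pa\pb<1$. We use representation (B), with an exponential function in place of $h$. For $z\ge1$, put $H_z(x)=z^x$ and $\lambda_z=(1+z)^2/(4z)$. Then
\begin{equation}\label{eq:exp}
A_1H_z=\frac{1+z}4H_z,\qquad A_0H_z=\frac{1+z}{4z}H_z-\frac{e_0}{4z},\qquad TH_z\le PH_z=\lambda_zH_z-\frac{e_0}{4z} .
\end{equation}
Write $H=H_{\pb}$ and $\lambda=\lambda_{\pb}$, and fix $z=\max(1,q\pb)<\pb$. Since $\lambda_z$ is strictly increasing in $z\ge1$, the number $\eta=\lambda_z/\lambda$ lies in $(0,1)$. It depends only on $q$ and $\pb$. Note also that $\langle u,H_z\rangle\le\langle u,H\rangle<\infty$.

\medskip\noindent\textbf{Step 1.} We control $\kappa_t=\lambda^{-t}uT^tH$. By \eqref{eq:exp} and \eqref{eq:K}, we have $0\le\lambda H-TH=e_0/(4\pb)+KH\le CH_z$. Hence, for $0\le n\le t$,
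\begin{equation}\label{eq:tel}
0\le\lambda^{-n}T^nH-\lambda^{-t}T^tH=\sum_{j=n}^{t-1}\lambda^{-j-1}T^j(\lambda H-TH)\le C\eta^nH_z .
\end{equation}
In particular, $0\le\kappa_n-\kappa_t\le C\eta^n$. Taking $n=0$ in \eqref{eq:tel} and using $z<\pb$, we find an $x$ such that $\lambda^{-t}(T^tH)(x)\ge1$ for all $t$. Therefore $\kappa_t\ge\kappa_{x+t}\ge\lambda^{-x}T^x(0,x)>0$ for all $t$.

\medskip\noindent\textbf{Step 2.} Now let $n=m-1$ and $I=\intv{m,N}$, and let $\pi(\omega)$ be the probability of $\omega\in\{0,1\}^I$ under $\Ber(\pb/(1+\pb))$. By \eqref{eq:exp}, we have $B_\omega H\le A_\omega H\le\lambda^{N-n}\pi(\omega)H$. So $\lambda^{-N}uT^nB_\omega H\le\kappa_n\pi(\omega)$, and the differences between the two sides sum to $\kappa_n-\kappa_N$. Since $|v-\theta H|\le CH_z$, we obtain
\[
\sum_\omega\bigl|\lambda^{-N}uT^nB_\omega v-\theta\kappa_n\pi(\omega)\bigr|\le\lambda^{-N}uT^N|v-\theta H|+\theta(\kappa_n-\kappa_N)\le C\eta^N+C\eta^n .
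\]
By \eqref{eq:MPA} and \eqref{eq:TV}, with $Z'=\theta\kappa_n\ge1/C$, this proves (1) with $c=-\log\eta$.\qed

\end{document}
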